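\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\spt}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Obstacles with prescribed local energy decay]{Smooth obstacles with a prescribed rate of local energy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sufficiently regular rate between polynomial and logarithmic is the rate of local energy decay for the Dirichlet wave equation outside some smooth obstacle in $\R^d$, $d\geq4$. Given a log-concave function $M$ which grows faster than polynomially and slower than exponentially, we construct an obstacle whose truncated resolvent grows like $M$, whose narrowest resonances have width like $1/M$, and whose local energy decays like $1/M^{-1}(t)$. The estimates are two-sided. For example, $(\log t)^{-\beta}$ is an exact decay rate for every $\beta>1$, and so is $(\log t\,\log\log t)^{-1}$.
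\end{abstract}

\maketitle

\section{Introduction}

A quantified Tauberian theorem converts a growth bound $M$ for a resolvent into a decay rate which is roughly $1/M^{-1}(t)$. Such theorems are available for essentially arbitrary $M$, and local decay of waves outside an obstacle is one of their main applications \cite{PV,BD,Stahn}. Stahn \cite[Section 4]{Stahn} proves the optimality of his rates by constructing scalar functions. This leaves open which rates belong to an actual obstacle. The present article is concerned with that question.

By an \emph{obstacle} we mean a compact set $\Ob\subset\R^d$ with $C^\infty$-boundary $\Gamma$ and connected complement $\Omega$. Let $H=-\Delta$ be the Dirichlet Laplacian on $\Omega$. Fix an open ball $B_\rho\supset\Ob$ centred at $0$. For a solution of $u_{tt}+Hu=0$ with initial data $(u_0,u_1)$ let
\[
 E^{loc}(t)=\int_{\Omega\cap B_\rho}\abs{\nabla u(t)}^2+\abs{u_t(t)}^2\,dx .
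\]
For an integer $m\geq1$ let $p_m(t)$ be the supremum of $E^{loc}(t)^{1/2}$ over all data supported in $B_\rho$ with
\[
 \|(1+H)^{(m+1)/2}u_0\|+\|(1+H)^{m/2}u_1\|\leq1 .
\]

If $d$ is odd, then $p_m$ decays exponentially for non-trapping obstacles \cite{LP,MS} and for certain unions of convex bodies \cite{Ikawa}. A strip free of resonances gives at least polynomial decay \cite{BP,Stahn}. Polynomial resolvent bounds are known for parabolic trapping \cite{CSGS} and, on manifolds, for degenerate hyperbolic trapping \cite{CW}. At the other extreme, Burq \cite{Burq} proved $p_m(t)\leq C(\log t)^{-m}$ for every obstacle, and this rate is attained for suitable cavities.

Much less is known between the polynomial and the logarithmic rates. Christianson \cite{Chr} showed for a class of warped products that the resolvent is either almost bounded or not polynomially bounded, without determining the growth in the second case. Quasimodes in Gevrey classes \cite{Popov} give lower bounds of intermediate size, but no upper bounds. Chandler-Wilde and Sadeghi \cite{CS} obtain arbitrarily large lower bounds for compact sets without any smoothness. We know of no smooth obstacle in the literature for which a rate strictly between the two regimes has been determined.

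We call a continuous increasing function $M:[0,\infty)\to[1,\infty)$ \emph{admissible} if
\begin{enumerate}
 \item[(i)] $\log M$ is concave,
 \item[(ii)] $\log M(\lambda)=o(\lambda)$ as $\lambda\to\infty$,
 \item[(iii)] $M(2\lambda)/M(\lambda)\to\infty$ as $\lambda\to\infty$.
\end{enumerate}
Our main result is the following.

\begin{theorem}\label{thm:decay}
Let $d\geq4$ and let $M$ be admissible. Then there is an obstacle in $\R^d$ such that for every $m\geq1$ and $\varepsilon>0$ there are $c,C>0$ with
\begin{equation}\label{eq:rate}
 \frac{c}{M^{-1}(t^{1+\varepsilon})^m}\leq p_m(t)\leq\frac{C}{M^{-1}(t^{1-\varepsilon})^m}
 \quad\text{for all large }t .
\end{equation}
Assume in addition that
\begin{enumerate}
 \item[(iv)] $M(2\lambda)\geq\lambda^\delta M(\lambda)$ for some $\delta>0$ and all large $\lambda$.
\end{enumerate}
Then \eqref{eq:rate} holds with $\varepsilon=0$, that is, $p_m(t)\asymp M^{-1}(t)^{-m}$.
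\end{theorem}

\begin{remark}
Let $\log M(\lambda)$ be equal to $\lambda^{1/\beta}$, $\lambda/\log\lambda$ or $(\log\lambda)^{1/\alpha}$ for large $\lambda$. We obtain obstacles for which $p_1(t)$ is comparable to
\[
 (\log t)^{-\beta}\ \ (\beta>1),\qquad \frac1{\log t\,\log\log t},\qquad e^{-(\log t)^\alpha}\ \ (0<\alpha\leq\tfrac12).
\]
The convergence in (ii) may be arbitrarily slow. In particular we do not assume $\int_1^\infty\lambda^{-2}\log M(\lambda)\,d\lambda<\infty$, and there is no gap in the possible rates next to Burq's rate.
\end{remark}

\begin{remark}
The construction uses $d\geq4$ in an essential way, and we do not know whether the theorem holds for $d=2,3$. For polynomial $M$ we only obtain an approximate result, see Remark \ref{rem:poly}.
\end{remark}

We deduce Theorem \ref{thm:decay} from its stationary counterpart and the quasimodes used in its proof. Fix a real $\chi\in C_c^\infty(\R^d)$ which equals $1$ near $\overline{B_\rho}$. Let $R_\chi(\lambda)$ be the meromorphic continuation of $\chi(H-\lambda^2)^{-1}\chi$ from $\Im\lambda>0$ across the positive real axis.

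\begin{theorem}\label{thm:res}
Let $d\geq4$ and let $M$ be admissible. Then there is an obstacle in $\R^d$ such that for all large $\lambda$
\begin{equation}\label{eq:res}
 \lambda^{-C}M(c\lambda)\leq\sup_{1\leq\lambda'\leq\lambda}\norm{R_\chi(\lambda')}_{L^2\to L^2}\leq\lambda^CM(C\lambda).
\end{equation}
\end{theorem}

The same obstacle serves for both theorems. Under (iv) the powers of $\lambda$ in \eqref{eq:res} can be removed by changing $c$ and $C$. The widths of the resonances are determined in Corollary \ref{cor:widths}.

Let us describe the proof. The obstacle has a thin circular groove. The outer wall of the groove touches the unit sphere to infinite order along a great circle $\gamma$. The whispering gallery modes of the ball which concentrate on $\gamma$ are then quasimodes. Their accuracy is governed by the flatness of the contact, and they give the lower bounds.

The main work is to exclude better quasimodes. A perturbation of the round sphere produces a slow drift on the space of great circles; this idea is familiar from \cite{Wei,MR}. We choose the wall to be monotone along a rotation field transversal to $\gamma$. The drift is then captured by an exact identity of Rellich--Morawetz type \cite{Mor}. Exactness matters, since a remainder $O(\lambda^{-\infty})$ could be larger than $1/M(\lambda)$. The identity controls the normal derivative outside an $r$-neighbourhood of $\gamma$. Two Carleman estimates, in the spirit of \cite{Burq,CV}, then recover the whole solution at the cost $e^{C\lambda r^2}$, which matches the Gaussian tails of the quasimodes. The groove has to be thin for these two estimates to fit together. Optimizing in $r$ gives a Legendre transform, which we arrange to be $\log M$.

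The obstacle is constructed in Section \ref{sec:obstacle}. The upper bound in \eqref{eq:res} is proved in Section \ref{sec:upper} and its optimality in Section \ref{sec:lower}. Section \ref{sec:decay} contains the applications to resonances and to local energy decay.

\subsection{Notation}
The letters $c,C$ stand for positive constants which may change from line to line. They never depend on $\lambda$, $r$, $t$ or the function being estimated. Numbered constants keep their values. We write $X\preceq Y$ if $X\leq\lambda^CY$ for all large $\lambda$. Norms are $L^2$-norms, over $\Omega$ unless a subscript names another set; subsets of $\Gamma$ carry surface measure. The unit normal $\nu$ on $\Gamma$ points into $\Omega$. We put $P=-\Delta-\lambda^2$ and identify vector fields with first order operators.

\section{Construction of the obstacle}\label{sec:obstacle}

\subsection{A flat function}
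Let $\mu=\log M$ and let $\mu'$ be its right derivative. By (i)--(iii) we have $\mu'>0$, $\mu'(\lambda)\to0$ and $\lambda\mu'(\lambda)\geq\mu(2\lambda)-\mu(\lambda)\to\infty$. Hence $M(\lambda)/\lambda^k$ is eventually increasing for every $k$.

\begin{lemma}\label{lem:s}
There is a non-decreasing $s\in C^\infty(\R)$, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with $s\leq1$ and $s'\leq1$, such that for large $\lambda$
\begin{align}
 s(\sigma)e^{-\lambda\sigma}&\geq c/M(\lambda)&&\text{for }\sigma=\mu'(\lambda),\label{eq:slow}\\
 |s^{(k)}(\sigma)|e^{-2\lambda\sigma}&\leq C\lambda^k/M(\lambda)&&\text{for all }\sigma>0\text{ and }k=0,1,2.\label{eq:sup}
\end{align}
\end{lemma}

\begin{proof}
For $\sigma>0$ let $s_0(\sigma)=\inf_{\lambda\geq0}e^{\lambda\sigma}/M(\lambda)$. This function is non-decreasing, at most $1$, and positive by (ii). By concavity the infimum defining $s_0(\mu'(\lambda))$ is attained at $\lambda$. Put
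\[
 s(\sigma)=c\int s_0(\sigma\theta)\vartheta(\theta)\,d\theta,
\]
where $0\leq\vartheta\in C_c^\infty(1,2)$ has integral one. Then $s\geq cs_0$, which gives \eqref{eq:slow}. Moreover $|s^{(k)}(\sigma)|\leq C(k)\sigma^{-k}s_0(2\sigma)$ for every $k$. Since $s_0(\sigma)\leq e/M(1/\sigma)$, the function $s$ extends smoothly by zero, and $s,s'\leq1$ if $c$ is small.

For \eqref{eq:sup} it suffices to show $\sigma^{-k}s_0(\sigma)e^{-\lambda\sigma}\leq e\lambda^k/M(\lambda)$. If $\sigma\geq1/\lambda$ this follows from the definition of $s_0$. If $\sigma<1/\lambda$ the left-hand side is at most $e\sigma^{-k}/M(1/\sigma)\leq e\lambda^k/M(\lambda)$.
\end{proof}

\subsection{The groove}
Write $x=(y,\zeta)$ and $\zeta=(z,w)$, with $y,z\in\R^2$ and $w\in\R^{d-4}$. For a small number $a>0$ let
\[
 \gamma=\{\abs y=1,\ \zeta=0\},\qquad A=y\cdot\nabla_z-z\cdot\nabla_y,\qquad q_0=\abs\zeta^2+\tfrac14a^2\abs y^2 .
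\]
The field $A$ generates rotations of $\R^d$. Put
\[
 \xi=y\cdot z,\qquad\eta=(y_1z_2-y_2z_1)^2+\abs w^2,\qquad F=\int_0^\xi s(\sigma^2+\eta)\,d\sigma .
\]
Then
\begin{equation}\label{eq:inv}
 A\xi=\abs y^2-\abs z^2,\qquad A\eta=A\abs x^2=0,\qquad\xi^2+\eta=\abs y^2\abs z^2+\abs w^2 .
\end{equation}

\begin{lemma}\label{lem:obstacle}
There is an absolute constant $C_1$ such that for every sufficiently small $a$ there are an obstacle and an open neighbourhood $U\subset\{q_0<a^2\}$ of $\gamma$ with the following properties.
\begin{enumerate}
 \item[(O1)] $\partial_\nu q_0>0$ on $\Gamma\cap\{q_0\geq2a^2\}$.
 \item[(O2)] $A\cdot\nu>0$ on $(\Gamma\setminus\gamma)\cap\{q_0\leq24a^2\}$, and $A\cdot\nu\geq cs(\abs\zeta^2/2)$ on $\Gamma\cap U$.
 \item[(O3)] $\Omega\cap U=\{x\in U;\ \abs x^2<1+F(x)\}$.
 \item[(O4)] $\bigl|\abs y^2-1\bigr|\leq C_1a\leq\frac12$ on $\overline\Omega\cap\{q_0\leq24a^2\}$.
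\end{enumerate}
\end{lemma}

\begin{proof}
Choose $h\in C^\infty(\R)$ with $0\leq h'\leq8$, $h=0$ on $(-\infty,a^2/16]$ and $h'=8$ on $[a^2/8,\infty)$. Define the smooth functions
\begin{align*}
 G_1&=1-\abs x^2+F+h(\eta)+h(\xi\abs\xi),\\
 G_2&=\abs x^2-1+\xi+8\eta+a^3,\\
 G_3&=q_0-25a^2 .
\end{align*}
The obstacle will be the ellipsoid $\{G_3\leq0\}$ with the groove $\{G_1>0,\,G_2>0\}$ removed and the edges rounded.

Let $\delta=a^4$ and let $\theta$ be smooth, even and convex with $\theta(\sigma)=\abs\sigma$ for $\abs\sigma\geq\delta$. Put $\max_\delta(\alpha,\beta)=\frac12(\alpha+\beta+\theta(\alpha-\beta))$. This function lies between $\max$ and $\max+\delta/2$, and it equals $\max$ if $\abs{\alpha-\beta}\geq\delta$. Its two partial derivatives are non-negative with sum one. We set
\[
 G_0=-\max\nolimits_\delta(-G_1,-G_2),\qquad G=\max\nolimits_\delta(G_0,G_3),\qquad\Ob=\{G\leq0\}.
\]
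Then $\Ob\subset\{G_3\leq0\}$. At a zero of $G$ the gradient $\nabla G$ is a convex combination of the $\nabla G_j$. The coefficients of $\nabla G_1$ and $\nabla G_2$ vanish unless the point belongs to
\[
 D=\{q_0\leq25a^2,\ G_1\geq-2\delta,\ G_2\geq-2\delta\}.
\]
A point with $G\geq0$ and $q_0\leq24a^2$ belongs to $D$, and $G=G_0$ near it.

\emph{Part 1: Estimates on $D$.} The constants in this part are absolute. On $D$ we have $\abs y\leq10$ and $\abs\zeta\leq5a$. Hence $\xi=O(a)$, $\eta=O(a^2)$ and $F=O(a^3)$. The two inequalities $G_1,G_2\geq-2\delta$ now give $\abs y^2=1+O(a)$, which is (O4). If $\xi<0$, then $F+h(\eta)+h(\xi\abs\xi)\leq8\eta$. Adding the two inequalities in this case, we find that
\begin{equation}\label{eq:xi}
 \xi\geq-16\eta-2a^3\quad\text{on }D .
\end{equation}

Let $V=\frac12\nabla q_0=\zeta\cdot\nabla_\zeta+\frac14a^2y\cdot\nabla_y$ and consider a point of $D$ with $q_0\geq2a^2$. There $\abs\zeta\geq a$. By \eqref{eq:inv} and \eqref{eq:xi} we have $\eta+\xi_+^2=(1+O(a))\abs\zeta^2$, where $\xi_+=\max(\xi,0)$. So one of $\eta$ and $\xi_+^2$ is at least $\abs\zeta^2/3\geq a^2/8$. Since $\xi$ and $\eta$ are homogeneous in $\zeta$ of degree one and two, we get for small $a$
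\begin{align*}
 VG_1&=2\eta h'(\eta)+2\xi_+^2h'(\xi_+^2)-2\abs\zeta^2-\tfrac12a^2+O(a^3)\\
 &\geq\tfrac{10}3\abs\zeta^2-\tfrac12a^2+O(a^3)>0,\\
 VG_2&=2\abs\zeta^2+\xi+16\eta+\tfrac12a^2+O(a^3)>0 .
\end{align*}
On all of $D$ we have $A\xi\geq\frac12$, and therefore
\begin{equation}\label{eq:AG}
 AG_1=\bigl(s(\xi^2+\eta)+2\abs\xi h'(\xi\abs\xi)\bigr)A\xi\geq\tfrac12s(\abs\zeta^2/2),\qquad AG_2\geq\tfrac12 .
\end{equation}

\emph{Part 2: The boundary.} Since also $VG_3>0$ for $x\neq0$, we have $VG>0$ at the zeros of $G$ with $q_0\geq2a^2$. By \eqref{eq:AG} we have $AG\geq\frac12s(\abs\zeta^2/2)$ at the zeros with $q_0\leq24a^2$. If $\zeta=0$ at such a zero, then $G_1+G_2=a^3$ and $0\leq\min(G_1,G_2)\leq\delta/2$. So $G$ coincides near this point with $G_2$ or with $G_1$. In the first case $AG>0$. In the second case the point lies on $\gamma$ and $\nabla G=-2x$.

Thus $0$ is a regular value of $G$, and $\nu=\nabla G/\abs{\nabla G}$. Near $\gamma$ we have $G=G_1=1-\abs x^2+F$. This proves (O1)--(O3).

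Finally suppose that $\Omega$ has a bounded component $\Omega'$. The maximum of $q_0$ on its closure is attained at a boundary point with $\partial_\nu q_0\leq0$. By (O1) the closure lies in $\{q_0<2a^2\}$. Then (O2) gives $\int_{\partial\Omega'}A\cdot\nu>0$, which contradicts $\operatorname{div}A=0$. Hence $\Omega$ is connected.
\end{proof}

The number $a$ will be fixed in \eqref{eq:a}, depending only on $d$.

\section{Proof of the upper bound in Theorem \ref{thm:res}}\label{sec:upper}

Until Subsection \ref{sec:outgoing} we consider functions $u\in H^2(\Omega)\cap H^1_0(\Omega)$ supported in a fixed ball. We write
\[
 \cN=\norm u+\norm{Pu},\qquad\cE=\int_\Omega\abs{Pu}\bigl(\abs{Pu}+\abs u+\abs{\nabla u}\bigr)\,dx .
\]

\begin{proposition}\label{prop:apriori}
If $a$ is small enough, then $\cN^2\preceq M(C\lambda)\,\cE$.
\end{proposition}

We use two standard facts. By elliptic regularity and the trace theorem, $\norm{\partial_\nu u}_\Gamma\preceq\cN$. Multiplying $Pu$ by $\omega^2\bar u$, where $\omega$ is Lipschitz with $0\leq\omega\leq1$ and $\abs{\nabla\omega}\leq C\lambda$, gives Caccioppoli's inequality
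\begin{equation}\label{eq:cacc}
 \norm{\omega\nabla u}^2\leq C\lambda^2\norm u_{\Omega\cap\spt\omega}^2+C\int_\Omega\abs{Pu}\abs u .
\end{equation}

\subsection{A weighted identity}
Let $q$ be smooth and real near $\spt u$ and let $\psi\in C^\infty(\R;\R)$. Put
\[
 v=e^{\psi(q)}u,\qquad g=e^{\psi(q)}Pu,\qquad B=\nabla q\cdot\nabla+\tfrac12\Delta q .
\]
With $\psi'$ and $\psi''$ evaluated at $q$, we have
\begin{equation}\label{eq:conj}
 g=-\Delta v-\bigl(\lambda^2+\psi'^2\abs{\nabla q}^2\bigr)v+2\psi'Bv+\psi''\abs{\nabla q}^2v .
\end{equation}
On $\Gamma$ we have $v=0$ and $\nabla v=(\partial_\nu v)\nu$. Integration by parts therefore gives, for real $W$,
\begin{align*}
 \Re\langle-\Delta v,Bv\rangle&=\int_\Omega\Bigl(D^2q(\nabla v,\nabla\bar v)-\tfrac14(\Delta^2q)\abs v^2\Bigr)+\frac12\int_\Gamma\partial_\nu q\abs{\partial_\nu v}^2,\\
 \Re\langle-Wv,Bv\rangle&=\frac12\int_\Omega(\nabla q\cdot\nabla W)\abs v^2 .
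\end{align*}
Consequently
\begin{equation}\label{eq:id}
\begin{split}
 \Re\langle g,Bv\rangle={}&\int_\Omega\Bigl(D^2q(\nabla v,\nabla\bar v)+\bigl(\psi'^2D^2q(\nabla q,\nabla q)-\tfrac14\Delta^2q\bigr)\abs v^2\Bigr)\\
 &+\int_\Omega\Bigl(2\psi'\abs{Bv}^2+\psi''\abs{\nabla q}^2\Re(v\overline{Bv})+\psi'\psi''\abs{\nabla q}^4\abs v^2\Bigr)\\
 &+\frac12\int_\Gamma\partial_\nu q\abs{\partial_\nu v}^2 .
\end{split}
\end{equation}

\subsection{Estimation near the circle}
From now on $\lambda^{-1/2}\leq r\leq r_0$, where $r_0$ is sufficiently small depending on the obstacle. Let
\[
 T_r=\Omega\cap\{q_0\leq2a^2,\ \abs\zeta\leq r\},\qquad\Gamma_r=\Gamma\cap U\cap\{\abs\zeta\leq r\}.
\]
By (O4) we have $q_0\leq a^2$ on $T_{6r}$. So a function of $\zeta$ which is smooth and supported in $\{\abs\zeta<6r\}$ remains smooth on $\overline\Omega$ if we set it equal to zero outside $\overline{T_{6r}}$.

\begin{lemma}\label{lem:inner}
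There is a constant $C_2\geq1$, depending only on $d$ and not on $a$, such that
\[
 \norm u_{T_{3r}}^2\preceq e^{C_2\lambda r^2}\Bigl(\cE+\norm u_{\Omega\setminus T_{3r}}^2+\norm{\partial_\nu u}_{\Gamma\setminus U}^2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\tilde u=\omega(\abs\zeta/r)u$ on $T_{6r}$ and $\tilde u=0$ elsewhere, where $\omega$ is smooth, equals $1$ on $[0,4]$ and vanishes on $[5,\infty)$. We apply \eqref{eq:id} to $\tilde u$ with
\[
 q=\abs\zeta^2\abs y^{-4},\qquad\psi(\sigma)=\tau\sigma,\qquad\tau>0 .
\]
For $\frac12\leq\abs y^2\leq\frac32$, small $\zeta$ and every vector $X=(X_y,X_\zeta)$ we have
\[
 D^2q(X,\bar X)\geq c\abs{X_\zeta}^2-C\abs\zeta^2\abs X^2,\qquad D^2q(\nabla q,\nabla q)\geq c\abs\zeta^2 .
\]
These constants, and those in the next two displayed inequalities, depend only on $d$.

By (O3) the normal on $\Gamma\cap U$ is a positive multiple of $\nabla F-2x$. Since $q$ is homogeneous of degree $-2$ and $\nabla F=O(\abs\zeta^2)$, we get $(\nabla F-2x)\cdot\nabla q=4q+O(\abs\zeta^3)$. So $\partial_\nu q\geq0$ on $\Gamma\cap U\cap\spt\tilde u$. Hence \eqref{eq:id} yields
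\[
 c\bigl(\norm{\nabla_\zeta v}^2+\tau^2\norm{\abs\zeta v}^2\bigr)\leq C\bigl(\norm{\abs\zeta\nabla v}^2+\norm v^2+\norm{\partial_\nu v}^2_{\Gamma\setminus U}\bigr)+\abs{\langle g,Bv\rangle}.
\]
Multiplying \eqref{eq:conj} by $\abs\zeta^2\bar v$ and integrating, we also find
\[
 \norm{\abs\zeta\nabla v}^2\leq(\lambda^2+C\tau^2r^2+C\tau)\norm{\abs\zeta v}^2+C\norm v^2+|\langle g,\abs\zeta^2v\rangle| .
\]
Take $\tau=C_3\lambda$, with $C_3$ large depending only on $d$. For small $r_0$ and large $\lambda$ the terms containing $\norm{\abs\zeta v}^2$ can be absorbed. So can those containing $\norm v^2$, by the uncertainty inequality $\norm{\nabla_\zeta v}^2+\tau^2\norm{\abs\zeta v}^2\geq\tau\norm v^2$ for the extension of $v$ by zero. We arrive at
\[
 \norm v^2\leq C\bigl(\abs{\langle g,Bv\rangle}+|\langle g,\abs\zeta^2v\rangle|+\norm{\partial_\nu v}^2_{\Gamma\setminus U}\bigr).
\]
On $\spt\tilde u$ we have $1\leq e^{2\tau q}\leq e^{200C_3\lambda r^2}$. Write $P\tilde u=\omega Pu+[P,\omega]u$. Apart from the weight and powers of $\lambda$, the first summand contributes at most $\cE$. The second is supported in $\{4r\leq\abs\zeta\leq5r\}$, and by \eqref{eq:cacc} it contributes at most $\norm u^2_{\Omega\setminus T_{3r}}+\cE$. The lemma follows with $C_2=200C_3$.
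\end{proof}

We now fix the obstacle. Let
\begin{equation}\label{eq:a}
 \Lambda=42^2(C_2+1)^2,\qquad\text{and choose $a$ so small that }C_1a\leq1/\Lambda .
\end{equation}

\subsection{Estimation outside an ellipsoid}

\begin{lemma}\label{lem:outer}
Let $0<\kappa\leq1$ and $q=\abs\zeta^2+\kappa\abs y^2$. Let $q_*,b,L>0$ be such that $\abs{\nabla q}^2\leq L$ on $\Omega\cap\{q\leq q_*+2b\}$. Put $\tau=\lambda\sqrt{\kappa b}/(3L)$ and assume $\tau b\geq1$. Then there is a function $\psi\leq0$ with $\psi=0$ on $[q_*+2b,\infty)$ and $\psi\leq-\tau b$ on $(-\infty,q_*]$ such that
\[
 \kappa\lambda^2\|e^{\psi(q)}u\|^2+\frac12\int_\Gamma\partial_\nu q\;e^{2\psi(q)}\abs{\partial_\nu u}^2\leq C(1+\tau)\cE .
\]
The constant depends only on $d$ and on the ball containing $\spt u$.
\end{lemma}

\begin{proof}
Let $\omega$ be smooth with $0\leq\omega\leq1$, $\abs{\omega'}\leq2$, $\omega=1$ on $(-\infty,1]$ and $\omega=0$ on $[2,\infty)$. Define $\psi$ by $\psi'(\sigma)=\tau\omega((\sigma-q_*)/b)^2$ and $\psi(\infty)=0$. Then $\abs{\psi''}\leq4\tau\omega/b$. Completing the square in $Bv$, we see that the integrand in the second line of \eqref{eq:id} is at least
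\[
 -L^2\Bigl(\frac{2\tau}{b^2}+\frac{4\tau^2}b\Bigr)\abs v^2\geq-\frac{6L^2\tau^2}b\abs v^2\geq-\kappa\lambda^2\abs v^2 .
\]
The first line of \eqref{eq:id} is at least $2\kappa\norm{\nabla v}^2$. The last two terms of \eqref{eq:conj} together form a skew-symmetric operator, so $\norm{\nabla v}^2\geq\lambda^2\norm v^2+\Re\langle g,v\rangle$. Finally $\psi\leq0$ implies $\abs{\langle g,Bv\rangle}+\abs{\langle g,v\rangle}\leq C(1+\tau)\cE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
\emph{Step 1: Away from the groove.} We apply Lemma \ref{lem:outer} with $q=q_0$, $q_*=2a^2$ and $b=a^2$. Here $L$ is a constant and $\tau=c\lambda$. By (O1) we have $\partial_\nu q_0\geq c$ on $\Gamma\cap\{q_0\geq2a^2\}$. On the rest of $\Gamma$ the weight is at most $e^{-c\lambda}$. Hence
\begin{equation}\label{eq:step1}
 \norm u^2_{\Omega\cap\{q_0\geq4a^2\}}+\norm{\partial_\nu u}^2_{\Gamma\cap\{q_0\geq4a^2\}}\preceq\cE+e^{-c\lambda}\cN^2 .
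\end{equation}

\emph{Step 2: The rotation.} Let $\tilde u=\omega(q_0)u$, where the smooth cut-off equals $1$ for $q_0\leq6a^2$ and $0$ for $q_0\geq7a^2$. The Jacobian matrix of $A$ is antisymmetric, so the Rellich identity has no interior terms:
\[
 \frac12\int_\Gamma(A\cdot\nu)\abs{\partial_\nu\tilde u}^2=\Re\langle P\tilde u,A\tilde u\rangle .
\]
The commutator $[P,\omega(q_0)]u$ is supported in $\{6a^2\leq q_0\leq7a^2\}$. By \eqref{eq:cacc} and \eqref{eq:step1} the right-hand side is $\preceq\cE+e^{-c\lambda}\cN^2$. Together with (O2) and \eqref{eq:step1} this gives
\begin{equation}\label{eq:step2}
 \norm{\partial_\nu u}^2_{\Gamma\setminus\Gamma_r}\preceq\cF:=\frac{\cE+e^{-c\lambda}\cN^2}{s(r^2/2)} .
\end{equation}

\emph{Step 3: A thin ellipsoid.} We apply Lemma \ref{lem:outer} again, now with
\[
 \kappa=\Lambda r^2,\qquad q_*=\kappa+3r^2,\qquad b=r^2 .
\]
By (O4) and \eqref{eq:a},
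\[
 \bigl|q-\kappa-\abs\zeta^2\bigr|\leq r^2\quad\text{on }\overline\Omega\cap\{q_0\leq2a^2\}.
\]
In particular $q\leq q_*$ on $\Gamma_r$. A point of $\Omega$ with $q\leq q_*+2b$ satisfies $\abs y^2\leq2$ and $\abs\zeta^2\leq(\Lambda+5)r^2$. For small $r_0$ it therefore satisfies $q_0\leq2a^2$, and then $\abs\zeta^2\leq6r^2$. So it lies in $T_{3r}$, and $\abs{\nabla q}^2=4\abs\zeta^2+4\kappa^2\abs y^2\leq28r^2$ there.

We may thus take $L=28r^2$. Then $\tau=\sqrt\Lambda\,\lambda/84$ and $2\tau b=(C_2+1)\lambda r^2\geq2$. We estimate the boundary integral by \eqref{eq:step2} on $\Gamma\setminus\Gamma_r$ and by the smallness of the weight on $\Gamma_r$. The result is
\begin{equation}\label{eq:step3}
 \norm u^2_{\Omega\setminus T_{3r}}\preceq\cF+e^{-(C_2+1)\lambda r^2}\cN^2 .
\end{equation}

\emph{Step 4: The choice of $r$.} We insert \eqref{eq:step2} and \eqref{eq:step3} into Lemma \ref{lem:inner} and use $\norm{Pu}^2\leq\cE\leq\cF$. For some $C_4\geq1$ this gives
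\begin{equation}\label{eq:final}
 \cN^2\leq\lambda^{C_4}\Bigl(\frac{e^{C_2\lambda r^2}}{s(r^2/2)}\bigl(\cE+e^{-c\lambda}\cN^2\bigr)+e^{-\lambda r^2}\cN^2\Bigr).
\end{equation}
Choose
\[
 r^2=2\mu'(2C_2\lambda)+(C_4+1)\frac{\log\lambda}\lambda .
\]
This is allowed for large $\lambda$, because $\mu'\to0$. The last term in \eqref{eq:final} is then absorbed. By \eqref{eq:slow} and the monotonicity of $s$ we have $e^{C_2\lambda r^2}/s(r^2/2)\preceq M(2C_2\lambda)$. By (ii) the term containing $e^{-c\lambda}\cN^2$ is absorbed as well.
\end{proof}

\subsection{Outgoing solutions}\label{sec:outgoing}
Let $f\in L^2(\Omega)$ be supported in a ball $B_R\supset\spt\chi$, and let $u$ be the outgoing solution of $Pu=f$ with $u=0$ on $\Gamma$. Put $N=\norm f+\norm u_{\Omega\cap B_{R+6}}$. We claim that
\begin{equation}\label{eq:shell}
 \norm u^2_{B_{R+6}\setminus B_{R+3}}\leq C\bigl(\norm fN+e^{-c\lambda}N^2\bigr).
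\end{equation}
Estimates of this kind go back to \cite{Burq}. We include the short proof.

For $\varrho=\abs x\geq R$ expand $u=\varrho^{-(d-1)/2}\sum_ju_j(\varrho)Y_j$ in orthonormal spherical harmonics. Each $u_j$ is a multiple of $\sqrt\varrho\,H^{(1)}_{n_j}(\lambda\varrho)$ with $n_j\geq1$. It solves $u_j''+(\lambda^2-\kappa_j\varrho^{-2})u_j=0$, where $\kappa_j=n_j^2-\frac14$. The numbers $J_j=\Im(u_j'\bar u_j)\geq0$ do not depend on $\varrho$, and $\sum_jJ_j\leq\norm fN$ by Green's formula.

The function $|u_j'|^2+(\lambda^2-\kappa_j\varrho^{-2})\abs{u_j}^2$ increases to the limit $2\lambda J_j$. If $\kappa_j\leq\lambda^2(R+2)^2$, this gives $\abs{u_j}^2\leq CJ_j$ for $\varrho\geq R+3$. For the other $j$ we have $(\abs{u_j}^2)''\geq c\lambda^2\abs{u_j}^2$ on $[R,R+1]$. Moreover $\abs{u_j}$ is non-increasing, by Nicholson's formula \cite[\S13.74]{Wat}. Comparison with a hyperbolic cosine gives $\abs{u_j(\varrho)}^2\leq Ce^{-c\lambda}\int_R^{R+1}\abs{u_j}^2$ for $\varrho\geq R+1$. Summation over $j$ proves \eqref{eq:shell}.

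Now apply Proposition \ref{prop:apriori} to $\omega u$, where $\omega\in C_c^\infty(B_{R+5})$ equals $1$ on $B_{R+4}$. By \eqref{eq:cacc} and \eqref{eq:shell} the corresponding quantity $\cE$ is $\preceq\norm fN+e^{-c\lambda}N^2$. Using \eqref{eq:shell} once more we get
\[
 N^2\preceq M(C\lambda)\bigl(\norm fN+e^{-c\lambda}N^2\bigr).
\]
By (ii) this implies $N\preceq M(C\lambda)\norm f$. Since $R_\chi$ has no poles on $(0,\infty)$, the upper bound in \eqref{eq:res} follows.

\section{Optimality of the upper bound}\label{sec:lower}

\begin{lemma}\label{lem:quasi}
For large integers $l$ there are numbers $\lambda_l$ with $\lambda_l/l\to1$ and functions $v_l\in H^2(\Omega)\cap H^1_0(\Omega)$, supported in a fixed compact subset of $B_\rho$, such that $\norm{v_l}=1$ and
\[
 \|(H-\lambda_l^2)v_l\|\leq\varepsilon_l:=\lambda_l^C/M(c\lambda_l).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_l$ be the first positive zero of the Bessel function $J_n$, where $n=l+d/2-1$. Then $\lambda/l\to1$ by \cite[Chapter XV]{Wat}. Consider the normalized Dirichlet eigenfunction of the unit ball
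\[
 e_l(x)=\Bigl(\frac{y_1+iy_2}{\abs x}\Bigr)^l\abs x^{-(d-1)/2}k(\abs x),\qquad k(\varrho)=\mathrm{const}\cdot\sqrt\varrho\,J_n(\lambda\varrho).
\]
By elliptic regularity $\norm{e_l}_{C^2}\preceq1$. Restricting to the $y_1$-axis, we get the same bound for $k$ on $[\frac12,1]$. Since $\abs y^2/\abs x^2\leq e^{-\abs\zeta^2}$ in the unit ball,
\begin{equation}\label{eq:gauss}
 \abs{\partial^\alpha e_l(x)}\preceq e^{-c\lambda\abs\zeta^2}\quad\text{for }\tfrac12\leq\abs x\leq1,\ \abs\alpha\leq2 .
\end{equation}
Fix $\delta>0$. For large $l$ we have $k''/k=(n^2-\frac14)\varrho^{-2}-\lambda^2\geq c\lambda^2$ on $(0,1-\delta/2]$, and $\abs k$ increases there. Hence $k=O(e^{-c\lambda})$ on $(0,1-\delta]$. By the differential equation the same holds for $k'$ and $k''$ on $[\frac12,1-\delta]$. Thus $e_l$ has exponentially small mass outside any fixed neighbourhood of $\gamma$. Outside such a neighbourhood its derivatives up to order two are exponentially small for $\abs x\geq\frac12$.

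The map $\Phi(x)=x/\sqrt{1+F(x)}$ is a diffeomorphism near $\gamma$ and agrees with the identity to first order on $\gamma$. By (O3) it maps $\Omega$ locally onto the unit ball. Let $v_l=\omega\cdot(e_l\circ\Phi)$, where $\omega$ is a smooth cut-off supported close to $\gamma$ and equal to $1$ near $\gamma$. Then $v_l=0$ on $\Gamma$ and $\norm{v_l}\to1$.

The terms of $Pv_l$ containing derivatives of $\omega$ are $O(e^{-c\lambda})$. The other terms are bounded by
\[
 C\sum_{\abs\alpha\leq2}\abs{\partial^\alpha F}\sum_{\abs\beta\leq2}|(\partial^\beta e_l)\circ\Phi| .
\]
Near $\gamma$ we have $\xi^2+\eta\leq2\abs\zeta^2$. So for $\abs\alpha\leq2$ the estimate \eqref{eq:sup} gives
\[
 \abs{\partial^\alpha F}e^{-c\lambda\abs\zeta^2}\leq C\max_{j\leq2}\sup_{\sigma>0}|s^{(j)}(\sigma)|e^{-c\lambda\sigma/2}\preceq\frac1{M(c\lambda/4)} .
\]
In view of \eqref{eq:gauss} and (ii), it only remains to normalize $v_l$.
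\end{proof}

A compactly supported function is outgoing, so $v_l=R_\chi(\lambda_l)(H-\lambda_l^2)v_l$. Hence $\norm{R_\chi(\lambda_l)}\geq1/\varepsilon_l$. For large $\lambda$ the interval $[\lambda/2,\lambda]$ contains some $\lambda_l$. This completes the proof of Theorem \ref{thm:res}.

\section{Application: Resonances and local decay rates}\label{sec:decay}

\subsection{The widths of the resonances}
The poles of $R_\chi$ are called resonances. Recall that $R_\chi(\lambda)$ stays bounded as $\lambda\downarrow0$ \cite[Appendix B]{Burq}. By Theorem \ref{thm:res} we therefore have, for large $\lambda_*$,
\begin{equation}\label{eq:K}
 K(\lambda_*):=1+\sup_{0<\lambda\leq\lambda_*}\norm{R_\chi(\lambda)}\leq\lambda_*^CM(C\lambda_*).
\end{equation}
The argument in the next lemma is due to Vodev \cite{Vod}.

\begin{lemma}\label{lem:cont}
The function $R_\chi$ is Lipschitz continuous on $(0,1]$. For $\lambda_*\geq2$ it is holomorphic and bounded by $2K(\lambda_*)$ within distance $c\lambda_*^{-2}K(\lambda_*)^{-1}$ of $[1,\lambda_*]$.
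\end{lemma}

\begin{proof}
Let $\chi_0\in C_c^\infty(B_\rho)$ equal $1$ near $\Ob$, and let $W=[\Delta,\chi_0]$. Let $R$ and $R_0$ be the resolvents on $\Omega$ and on $\R^d$. In the upper half-plane we have
\[
 R(1-\chi_0)=(1-\chi_0-RW)R_0,\qquad(1-\chi_0)R=R_0(1-\chi_0+WR).
\]
Insert $1=\chi_0(2-\chi_0)+(1-\chi_0)^2$ into the resolvent identity and continue meromorphically. This gives
\begin{multline*}
 R_\chi(\lambda)-R_\chi(\lambda_0)=(\lambda^2-\lambda_0^2)R_\chi(\lambda)\chi_0(2-\chi_0)R_\chi(\lambda_0)\\
 +\bigl(1-\chi_0-R_\chi(\lambda)W\bigr)\chi\bigl(R_0(\lambda)-R_0(\lambda_0)\bigr)\chi\bigl(1-\chi_0+WR_\chi(\lambda_0)\bigr).
\end{multline*}
The function $\chi R_0\chi$ is Lipschitz continuous on $(0,1]$ and on $\{\Re\lambda\geq\frac12,\ \abs{\Im\lambda}\leq1\}$. By Caccioppoli's inequality and transposition, the norms of $WR_\chi(\lambda)$ and $R_\chi(\lambda)W$ are at most $C(1+\abs\lambda)(1+\norm{R_\chi(\lambda)})$. Let $\lambda$ and $\lambda_0>0$ lie in the same one of these two sets, with $\abs{\lambda-\lambda_0}\leq1$ and $\lambda$ not a pole. Then
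\[
 \norm{R_\chi(\lambda)-R_\chi(\lambda_0)}\leq C(1+\lambda_0)^2\abs{\lambda-\lambda_0}\bigl(1+\norm{R_\chi(\lambda)}\bigr)\bigl(1+\norm{R_\chi(\lambda_0)}\bigr).
\]
This proves the first assertion. By absorption it also gives the stated bound away from the poles, and the bound excludes poles.
\end{proof}

\begin{corollary}\label{cor:widths}
Every resonance $\lambda$ with $\abs{\Im\lambda}\leq1$ and large real part satisfies $\abs{\Im\lambda}\geq\abs\lambda^{-C}/M(C\abs\lambda)$. For every large $l$ there is a resonance within distance $\lambda_l^C/M(c\lambda_l)$ of $\lambda_l$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{lem:cont} and \eqref{eq:K}. For the second we use the theorem of Tang and Zworski \cite{TZ} in the quantitative form of Stefanov \cite{Ste}. It applies to normalized quasimodes supported in a fixed ball, with frequencies $\lambda_l\to\infty$ and errors at most $\varepsilon_l$, where $e^{-\lambda_l}\leq\varepsilon_l=O(\lambda_l^{-\infty})$. It yields, for large $l$, a resonance within distance $\lambda_l^C\varepsilon_l$ of $\lambda_l$. Lemma \ref{lem:quasi} provides such quasimodes.
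\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}
We show that for all large $\lambda_*$
\begin{align}
 p_m(t)&\leq C\lambda_*^{-m}&&\text{if }t\geq\lambda_*^CM(C\lambda_*),\label{eq:pup}\\
 p_m(t)&\geq c\lambda_*^{-m}&&\text{if }0\leq t\leq\lambda_*^{-C}M(c\lambda_*).\label{eq:plow}
\end{align}
This suffices. Indeed $M^{-1}(t)=t^{o(1)}$, so \eqref{eq:rate} follows by taking for $\lambda_*$ suitable multiples of $M^{-1}(t^{1-\varepsilon})$ and $M^{-1}(t^{1+\varepsilon})$. Under (iv) every power of $\lambda_*$ can be absorbed by changing the constant in the argument of $M$. We may then take multiples of $M^{-1}(t)$.

\emph{Proof of \eqref{eq:pup}.} For odd $d$ one could use the Tauberian theorem of \cite{Stahn}. Since we can afford powers of $\lambda_*$, a simple contour argument covers all $d$.

Let $u$ be a solution as in the definition of $p_m$, and let $u^\flat=1_{[0,\lambda_*]}(\sqrt H)u$. By conservation of energy, $u-u^\flat$ has energy at most $C\lambda_*^{-2m}$. Since $\Delta u^\flat=\partial_t^2u^\flat$, Caccioppoli's inequality bounds the local energy of $u^\flat$ by $C\sum_{j=0}^2\|\chi\partial_t^ju^\flat\|^2$. By Stone's formula it is thus enough to bound the operators
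\[
 I_j=\int_0^{\lambda_*}e^{it\lambda}\lambda^j\bigl(R_\chi(\lambda)-R_\chi(\bar\lambda)^*\bigr)\,d\lambda,\qquad j=0,1,2,3,
\]
by $C\lambda_*^{-m}$. The integrals with $e^{-it\lambda}$ are obtained by taking adjoints.

On $(0,1]$ we integrate by parts, using Lemma \ref{lem:cont}. On $[1,\lambda_*]$ we replace the path by the other three sides of a rectangle of height $c\lambda_*^{-2}K^{-1}$ in the upper half-plane, where $K=K(\lambda_*)$. This gives
\[
 \norm{I_j}\leq\frac{C\lambda_*^3K}t+C\lambda_*^4K\exp\Bigl(-\frac{ct}{\lambda_*^2K}\Bigr).
\]
By \eqref{eq:K} and (ii) we have $\log K=o(\lambda_*)$. So the right-hand side is at most $C\lambda_*^{-m}$ if $t\geq\lambda_*^{m+3}K$. This proves \eqref{eq:pup}.

\emph{Proof of \eqref{eq:plow}.} Choose $l$ with $\lambda=\lambda_l\in[\lambda_*/2,\lambda_*]$. We first regularize the quasimode $v_l$. Let $k$ be an even Schwartz function with $k(1)=1$ and compactly supported Fourier transform. Put $v=k(\sqrt H/\lambda)v_l$. By finite speed of propagation, $v$ is supported in $B_\rho$ for large $l$. By the spectral theorem,
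\[
 \norm{v-v_l}+\|(H-\lambda^2)v\|\leq C\varepsilon_l,\qquad\|(1+H)^{j/2}v\|\leq C\lambda^j\quad(j\leq m+1).
\]
Let $u$ be the solution with initial data $(v/\lambda,iv)$. The norm of these data in the definition of $p_m$ is at most $C\lambda^m$. By Duhamel's formula $u-e^{i\lambda t}v/\lambda$ has energy at most $(Ct\varepsilon_l/\lambda)^2$. Hence $E^{loc}(t)\geq\frac14$ for $0\leq t\leq1/\varepsilon_l$. This proves \eqref{eq:plow}, and with it Theorem \ref{thm:decay}. \qed

\begin{remark}\label{rem:poly}
The construction also works with $s(\sigma)=\sigma^k/k$ for an integer $k\geq1$, since only arguments in $[0,1]$ matter. In \eqref{eq:final} take $r^2=(C_4+1)\lambda^{-1}\log\lambda$. In Lemma \ref{lem:quasi} use $\partial^\alpha F=O(\abs\zeta^{2k-1})$ for $\abs\alpha\leq2$. Then \eqref{eq:res}, \eqref{eq:pup} and \eqref{eq:plow} hold with $M(\lambda)=\lambda^k$, and the exponents of the additional powers of $\lambda$ do not depend on $k$. For every large $k$ this gives an obstacle with
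\[
 t^{-1/(k-C)}\leq p_1(t)\leq t^{-1/(k+C)}\quad\text{for large }t,
\]
where $C$ depends only on $d$. Thus polynomial decay with an arbitrarily small exponent occurs as well.
\end{remark}

\end{document}
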